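# Contractible boundaries of convex sets, and wild limit spheres in closed negatively curved manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bregman and Incerti-Medici gave a sufficient condition for a boundary component of a cocompact convex set to be contractible. Their aim was to decide whether a codimension-one limit sphere of a quasi-convex subgroup of a closed negatively curved manifold group must be standard. We give necessary and sufficient conditions for contractibility in all Hadamard manifolds, and we answer their question negatively. Wild limit spheres with neither side simply connected occur in every closed arithmetic hyperbolic 4-manifold, and in closed negatively curved manifolds of every dimension at least 7.

## 1. Introduction

Let $H$ act freely, properly and isometrically on a CAT(0) space $X$, and cocompactly on a nonempty closed convex set $C$. Let $C_\epsilon$ be the closed $\epsilon$-neighbourhood of $C$. Let $\Sigma$ be an $H$-invariant component of $\partial C_\epsilon$, and $Y$ the component of $X\setminus C$ containing it. If $X$ is an $(n+1)$-manifold of pinched negative curvature, normal rays identify $\Sigma$ with a component $Z$ of $S^n\setminus\Lambda$, where $\Lambda=\partial_\infty C$ is the limit set.

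### Previous results

Let $\frac12\le\lambda<1$. A metric space *has $\lambda$-barycenters up to diameter $\Delta$* if, for all finite sets $P,Q$ with $\operatorname{diam}P\le\Delta$ and $\operatorname{diam}(P\cup Q)\le2\Delta$, some point $b$ satisfies
$$d(b,p)\le\lambda\operatorname{diam}P\quad(p\in P),\qquad d(b,q)\le\operatorname{diam}(P\cup\{q\})\quad(q\in Q).$$

The main theorem of Bregman and Incerti-Medici [BI, Theorem A] says that $\Sigma$ is contractible under two assumptions.

1. There is a *push-off grid*: an equivariant map from a fine net of $C_\epsilon$ into $Y$, satisfying angle and tightness conditions along $\Sigma$. It sends the net points of a compact set $K$ with $HK=C_\epsilon$ into a compact set $K_{out}$.
2. An invariant subset of $Y$, containing $K_{out}$ and bounded away from $C_\epsilon$, has $\lambda$-barycenters up to diameter $\sup\{\operatorname{diam}(K_{out}\cup hK_{out}):hK\cap K\ne\emptyset\}$.

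Their Theorem B is a version at infinity (see Remark 5). Both are aimed at the following question [BI, §1.1].

> Let $M$ be a closed negatively curved $(n+1)$-manifold, and $H<\pi_1M$ a quasi-convex codimension-one subgroup with $\Lambda\cong S^{n-1}$. Is $\Lambda\subset S^n$ topologically standard?

Apanasov and Tetenov [AT] constructed a convex cocompact group of isometries of $\mathbb H^4$ whose limit set is a wild 2-sphere; see also [Ap] and [Ka, §9]. As [BI] point out, this does not answer the question, because that group is not known to lie in a cocompact one. Wild spheres of codimension two appear in [BHV, FL]. To my knowledge the question was open for every $n\ge3$.

### New results

**Theorem 1.** *Let $X$ be a Hadamard manifold of dimension $n+1\ge3$. The following are equivalent.*

- (a) *$\Sigma$ is contractible.*
- (b) *$X\setminus C$ is disconnected, and some continuous map $C\to Y$ moves points a bounded distance.*
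- (c) *$\Sigma$ is simply connected, and $H$ is an $n$-dimensional Poincaré duality ($PD_n$) group.*

*If the curvature is pinched negative, they are also equivalent to:*

- (d) *Some point of $\Lambda$ has a neighbourhood $U$ such that $U\cap Z\hookrightarrow Z$ is null-homotopic.*

*The implication (b)⇒(a) holds for every closed convex set, with no group action.*

Thus $C$ must separate $X$. Once it does, the push-off grid can be dropped from Theorem A, and $K_{out}$ can be a single point.

**Corollary 2.** *Let $X$ be as in Theorem 1, with $X\setminus C$ disconnected, and let $K$ be compact with $HK=C_\epsilon$. Let $Z'\subset Y$ be $H$-invariant with $d(Z',C)>0$, and let $z\in Z'$. If $Z'$ has $\lambda$-barycenters up to diameter $\max\{d(z,hz):hK\cap K\ne\emptyset\}$, then $\Sigma$ is contractible.*

The main results answer the question.

**Theorem 3.** *Let $M$ be any closed arithmetic hyperbolic 4-manifold. Then $\pi_1M$ has a quasi-convex subgroup, isomorphic to the fundamental group of a closed hyperbolic 3-manifold, whose limit set is a 2-sphere in $S^3$ with neither complementary component simply connected.*

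**Theorem 4.** *Let $n\ge4$ and $\delta>0$. There are a closed Riemannian $(n+1)$-manifold $M$ with curvature in $[-1-\delta,-1]$ and a quasi-convex $PD_n$ subgroup $H<\pi_1M$ such that:*

- (i) *$S^n\setminus\Lambda$ has two components, both acyclic and neither simply connected;*
- (ii) *if $n\ge6$, then $\Lambda$ is homeomorphic to $S^{n-1}$.*

So the answer is negative in ambient dimension 4 and in all ambient dimensions at least 7. Also, simple connectivity cannot be dropped from (c) for any $n\ge3$.

Two cases are not settled here. In ambient dimensions 5 and 6 our limit sets are only homology spheres, so the question remains open there. Theorem 1 does not treat singular CAT(0) spaces, which Theorem A allows, although [BI] construct push-off grids only in pinched Hadamard manifolds.

## 2. The contractibility criterion

**Proof of Theorem 1.** The function $d(\cdot,C)$ is $C^1$ off $C$, with unit gradient. So $C_\epsilon$ is a contractible manifold with boundary, and normal rays identify $X\setminus C$ with $\partial C_\epsilon\times(0,\infty)$. Lefschetz duality gives (compare [BM])
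$$H^i(H;\mathbb ZH)\cong H^i_c(C_\epsilon)\cong\tilde H_{n-i}(\partial C_\epsilon).$$
Hence

(1) *$H$ is a $PD_n$ group if and only if $\partial C_\epsilon$ has exactly two components, both acyclic.*

This and the theorems of Hurewicz and Whitehead give (c)⇒(a).

Assume (a). Then $\Sigma/H$ is a closed aspherical $n$-manifold, so (c) holds, and $X\setminus C$ is disconnected by (1). Since $\Sigma/H$ is a $K(H,1)$, there is an equivariant map $C_\epsilon\to\Sigma$. It has bounded displacement by cocompactness. So (b) holds.

Assume (b). Composing with the retraction $Y\to\Sigma$ along normal rays gives a map $s:C\to\Sigma$ of bounded displacement. Let $\pi$ be nearest-point projection to $C$, and put $\phi=s\pi|_\Sigma:\Sigma\to\Sigma$. This map is null-homotopic because it factors through $C$. It has bounded displacement, so it is proper, and geodesics give a proper homotopy in $C_\epsilon$ from $\phi$ to the inclusion.

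Choose an arc in $C_\epsilon$ from $\Sigma$ to another boundary component. Its Lefschetz dual $u\in H^n_c(C_\epsilon)$ restricts to a generator of $H^n_c(\Sigma)\cong\mathbb Z$. The proper homotopy gives $\phi^*(u|_\Sigma)=u|_\Sigma$, so $\phi$ has degree one. A proper degree-one map of connected oriented manifolds is surjective on $\pi_1$ and on homology. Since $\phi$ is null-homotopic, (a) follows.

Finally, (a) implies (d), because $\Lambda\ne\emptyset$ by (c). Suppose (d) holds at $\xi$, and choose $h_j\in H$ with $h_jx\to\xi$ for some $x\in C$. By the convergence property, a subsequence converges to $\xi$ uniformly on compact subsets of $Z$. So every compact subset of $Z$ has a translate in $U\cap Z$, and therefore contracts in $Z$. Hence $Z$ is contractible. ∎

**Proof of Corollary 2.** Let $\Delta$ be the stated diameter. Cover $K$ by finitely many open sets $U_a$, each disjoint from its other translates, and so small that $hU_a\cap U_b\neq\emptyset$ implies $hK\cap K\ne\emptyset$. Send the vertex $(h,a)$ of the nerve of the family $\{hU_a\}$ to $hz$. The vertices of each simplex then have image of diameter at most $\Delta$.

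By the subdivision lemma of [BI, §3.2], this map extends equivariantly to the vertices of the $j$-th barycentric subdivision, with values in $Z'$ and diameters at most $\lambda^j\Delta$. Once $\lambda^j\Delta<d(Z',C)$, extend it equivariantly over the simplices, within convex hulls. The image lies in $Y$. Composing with an equivariant map from $C$ to the nerve gives (b). ∎

**Remark 5.** Theorem B of [BI] asserts that $Z$ is contractible if it has $\lambda$-barycenters, for a visual metric, up to the diameter in assumption 2. There $K_{out}$ is the image at infinity of $K\cap\Sigma$. As stated, this needs a further hypothesis.

Let $H$ be generated by a loxodromic isometry of $\mathbb H^3$, and let $C$ be its axis. Then $Z$ is a twice-punctured round sphere. For small sets $P,Q$ with $|P|\ge2$, the midpoint of a farthest pair in $P$ satisfies the barycenter inequalities strictly, with $\lambda=0.9$. It can therefore be moved off the punctures. Replacing $K$ by a distant translate makes the required diameter arbitrarily small, yet $Z$ is not contractible. Condition (d) replaces that criterion.

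## 3. Wild spheres in closed hyperbolic 4-manifolds

Bending along a periodic wild arc is the idea behind [AT]. We carry it out inside a given lattice. The use of separability to cut and reglue arithmetic manifolds follows [BHW, BT], and Lemma 8 uses a combination argument of the kind in [BC].

An arithmetic lattice in $\mathrm{Isom}(\mathbb H^4)$ is defined by a quadratic form $q$ over a totally real field $k$. Passing to a finite cover, write $M=\mathbb H^4/\Gamma$ with $\Gamma<SO^+(q,k)$. A totally geodesic subspace $V$ is *rational* if its linear span is defined over $k$. Let $\Gamma_V<\Gamma$ be the subgroup acting trivially on the orthogonal complement of that span.

We use three standard facts: rational hyperplanes are dense, $SO^+(q,k)$ commensurates $\Gamma$, and $\Gamma_V$ acts cocompactly on each rational $V$. A *plane* will mean a 2-dimensional subspace.

### 3.1 The model

Fix $h\in\Gamma\setminus\{1\}$, with fixed points $0,\infty\in S^3$. Then $(\mathbb R^3\setminus\{0\})/\langle h\rangle\cong S^1\times S^2$.

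Mazur [Ma] gives a smooth knot in $S^1\times S^2$, generating $\pi_1$, on which surgery yields a non-simply-connected homology sphere. Its knot group therefore maps onto a nontrivial perfect group, and so does not inject into $\pi_1(S^1\times S^2)$. The preimage $\kappa$ of the knot is an $h$-invariant open arc from $0$ to $\infty$. By what we just said, there is an essential loop $\ell$ in $S^3\setminus\bar\kappa$.

Choose closed round balls $B_i\subset\mathbb R^3\setminus\{0\}$, $i\in\mathbb Z$, such that:

- $hB_i=B_{i+m}$ for some $m\geq1$;
- the balls miss $\ell$, and their interiors cover $\kappa$;
- consecutive boundary spheres cross in a circle, and $B_i\cap B_j=\emptyset$ for $|i-j|\ge2$.

To find them, subdivide the knot into arcs of equal small length $s$ in the metric $|dx|/|x|$. Take balls of radius $\frac34s|z|$ about the lifts $z$ of the subdivision points. After a small periodic perturbation, each $\partial B_i$ bounds a rational hyperplane $P_i$.

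Put $E_i=P_{i-1}\cap P_i$, and choose $x_i\in E_i$ with $hx_i=x_{i+m}$. Let $F_i\subset P_i$ be the slab between $E_i$ and $E_{i+1}$. Gluing consecutive slabs gives a copy of $\mathbb H^3$ and a 1-Lipschitz map
$$\beta:\mathbb H^3\to\mathbb H^4.$$
We keep the names $F_i,E_i,x_i$ in the domain. The shift by $m$ is an isometry $\hat h$ with $\beta\hat h=h\beta$.

A *truncation* of $\beta$ is bent only along $E_i,\dots,E_j$: the slabs $F_{i-1}$ and $F_j$ are extended to half-spaces of their hyperplanes, and the slabs beyond are discarded. A *wedge* is a map $\mathbb H^3\to\mathbb H^4$ bent along a single plane. Fix $\theta_0\in(0,\pi/3]$ smaller than all the dihedral angles of $\beta$.

**Lemma 6.** *The map $\beta$, its truncations, and the wedges of dihedral angle at least $\theta_0$ are quasi-isometric embeddings with uniform constants.*

*Proof.* Take points in the two halves of a wedge of angle $\theta$, at distances $a,b$ from the bending plane, with feet a distance $t$ apart. Their distance $d_\theta$ satisfies
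$$\cosh d_\theta=\cosh a\cosh b\cosh t-\sinh a\sinh b\cos\theta\ \ge\ \tfrac{1-\cos\theta}2\cosh d_\pi .$$
This handles wedges and points in adjacent slabs.

In $\overline{\mathbb H}{}^4$, the closures of $P_i$ and of $\bigcup_{|j-i|\ge2}P_j$ are disjoint. By periodicity there is a constant $c$ bounding the Gromov products $(x|y)_{x_i}$ for all $x\in P_i$, $y\in P_j$ with $|i-j|\ge2$. Using this twice gives
$$d(x,y)\ge d(x,x_i)+d(x_i,x_j)+d(x_j,y)-4c.$$
Since $h$ is loxodromic, $d(x_i,x_j)$ grows linearly in $|i-j|$. In the domain, the distance from $x$ to $y$ is at most $d(x,x_i)+\mathrm{const}\cdot|i-j|+d(x_j,y)$. ∎

The local-to-global principle for quasi-geodesics [CDP, Ch. 3] now gives constants $R_0$ and $A$ with the following property.

(2) *A map $\mathbb H^3\to\mathbb H^4$ that agrees on each $R_0$-ball, up to isometries, with a map from Lemma 6 is an $(A,A)$-quasi-isometric embedding.*

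Orientations of $S^2$ and $S^3$ label the two sides of an embedding $S^2\to S^3$ as positive and negative, by linking number with pairs of points. The image of the boundary map $\partial\beta$ is the frontier of $\bigcup B_i$, so it separates $\ell$ from $\kappa$. Choose orientations so that $\ell$ is on the positive side.

**Lemma 7.** *There is $R\ge R_0$ with the following property. If an $(A,A)$-quasi-isometric embedding $f$ agrees with $\beta$ on every ball $B(x_i,R)$, then the positive side of $\partial f$ is not simply connected.*

*Proof.* Let $\kappa_0\subset\kappa$ be a compact arc whose $\langle h\rangle$-translates cover $\kappa$. Each map $h^{-t}f\hat h^t$, $t\in\mathbb Z$, agrees with $\beta$ on $B(x_0,R)$. By the Morse lemma, its boundary map is uniformly close to $\partial\beta$ when $R$ is large. So for large $R$ the two boundary maps are homotopic in $S^3\setminus(\kappa_0\cup\ell)$.

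It follows that $\partial f(S^2)$ misses every $h^t\kappa_0$. The case $t=0$ shows that $\ell$ is on its positive side, and that the connected set $\kappa$ is on its negative side. The sphere contains $0$ and $\infty$, since $f(x_i)=x_i$. So the positive side lies in $S^3\setminus\bar\kappa$, where $\ell$ is essential. ∎

### 3.2 Compact pieces

**Lemma 8.** *Let $P$ be a rational hyperplane, $o\in P$ and $L>0$. Let $E^1,\dots,E^s\subset P$ be rational planes with pairwise disjoint closures in $\overline{\mathbb H}{}^4$. Let $\Gamma'<\Gamma$ have finite index, and suppose that its nontrivial elements move every point at least $D$. Put $G_a=\Gamma'\cap\Gamma_{E^a}$.*

*If $D$ is large enough, there is a finite-index subgroup $G<\Gamma_P$, containing all the $G_a$, such that for $\gamma\in G$:*

- (i) *$d(E^a,\gamma E^b)\le L$ implies $\gamma\in G_aG_b$;*
- (ii) *$d(o,\gamma E^b)\le L$ implies $\gamma\in G_b$.*

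*Proof.* The set $E^a\cup G_ao$ lies in a fixed neighbourhood of $E^a$. So points of two different such sets have Gromov product at $o$ at most some constant $c$, independent of $\Gamma'$.

Let $\gamma=\gamma_1\cdots\gamma_l$, with $l\geq 1$, $\gamma_t\in G_{a_t}\setminus\{1\}$ and $a_t\ne a_{t+1}$. Let $x$ be $o$ or a point of $E^a$ with $a\ne a_1$. Let $y$ be $\gamma o$ or a point of $\gamma E^b$ with $b\ne a_l$. Consider the broken geodesic
$$x,\ o,\ \gamma_1o,\ \gamma_1\gamma_2o,\ \dots,\ \gamma o,\ y.$$
It has Gromov product at most $c$ at each corner, and its interior segments have length at least $D$. For large $D$, the standard estimate for such paths gives
$$d(x,y)\ge\tfrac12\sum_td(o,\gamma_to)\ge D/2>L.$$
So $G_0=\langle G_1,\dots,G_s\rangle$ is quasi-convex and satisfies (i) and (ii).

By cocompactness, the elements of $\Gamma_P$ satisfying the inequality in (i) form finitely many double cosets $G_a\gamma G_b$. Those satisfying the inequality in (ii) form finitely many cosets $\gamma G_b$. Quasi-convex subgroups of $\Gamma_P$ are separable [BHW]. Choose a finite-index subgroup $G\supset G_0$ omitting those representatives that are not in $G_0$. ∎

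### 3.3 Proof of Theorem 3

**Construction.** To make both sides wild we use two copies of the model. Choose a rational plane $E_*\subset F_0$, at distance more than $2R$ from $E_0\cup E_1$, that does not separate them. Rational rotations about $E_*$ are dense among all rotations about it. Choose one, $g$, with angle in $[\pi/3,2\pi/3]$. Choose $e\ge1$ with $gh^eg^{-1}\in\Gamma$.

Consider the hyperplanes $P_i$ and $gP_i$. Take indices modulo $em$, using $h^e$ and $gh^eg^{-1}$ for the identifications. *Mark* the planes $E_i,E_{i+1}$ in $P_i$, and also $E_*$ in $P_0$. Mark their $g$-images in the hyperplanes $gP_i$. Each marked plane is then marked in exactly two members of the list; for $E_*$ these are $P_0$ and $gP_0$. The *inner* side of a marked plane in a hyperplane is the side containing the other marked planes.

Choose $L>2R$ so large that $B(x_i,L)$ contains $P_i\cap B(x_t,R)$ for all $i,t\in\mathbb Z$, and $B(x_0,L)$ meets $E_*$. Choose $D_0$ so that any point within $R$ of $E_t$, and also within $R$ of one of $E_{t\pm1}$, is within $D_0$ of $x_t$.

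By residual finiteness there is a *normal* finite-index subgroup $\Gamma'<\Gamma$, with $D>2D_0$, to which Lemma 8 applies in each of our finitely many hyperplanes. We use the base points $x_i$ and $gx_i$.

By (i), the marked planes of such a hyperplane $P$ give disjoint, embedded, two-sided surfaces $E/(\Gamma'\cap\Gamma_E)$ in the closed manifold $P/G$. Cut along them. Each surface occurs in two of these manifolds; normality of $\Gamma'$ ensures this also where the indices wrap around. Glue inner side to inner side, and outer side to outer side.

The result is a closed hyperbolic 3-manifold with a map to $M$ that is a totally geodesic immersion on each piece. Let $N$ be the component containing the inner side of $E_*$, and lift the map to $f:\tilde N\to\mathbb H^4$. The lifts of the gluing surfaces are *walls*, and the closures of their complementary regions are *blocks*.

**The map $f$ is an $(A,A)$-quasi-isometric embedding.** We verify the hypothesis of (2) on a ball $B=B(z,R)\subset\tilde N$. If $B$ meets at most one wall, then $f|_B$ is part of a wedge of angle at least $\theta_0$.

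Otherwise, consider two walls of one block that both meet $B$. By (i) and the choice of $E_*$, they form a translate of a pair $(E_t,E_{t+1})$ or $(gE_t,gE_{t+1})$, and the block is on their inner sides. Any two such walls have different labels, and only two labels are available in a block. So no block has three walls meeting $B$. The walls meeting $B$ therefore form a chain with consecutive labels. Say the labels are $E_i,\dots,E_j$; the other case is identical.

For $i\le t<j$ there is $\gamma_t\in\Gamma$ such that $f$ maps the block between walls $t$ and $t+1$ isometrically into $\gamma_tF_t$, taking these walls to $\gamma_tE_t$ and $\gamma_tE_{t+1}$. The gluing rule gives $\gamma_{t-1}^{-1}\gamma_t\in\Gamma'\cap\Gamma_{E_t}$.

Since $f$ is 1-Lipschitz, $f(z)$ is within $D_0$ of both $\gamma_{t-1}x_t$ and $\gamma_tx_t$. As $D>2D_0$, all the $\gamma_t$ are equal. Inner sides are glued to inner sides, so $f|_B$ is part of a translate of a truncation of $\beta$. This proves the claim.

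Thus $\pi_1N$ embeds in $\Gamma$ as a quasi-convex subgroup, and its limit set is the sphere $\partial f(S^2)$.

**Both sides are wild.** By (ii), the only translates of marked planes that meet $P_i\cap B(x_i,L)$ are the marked planes themselves. So the part of this ball on the inner side of all marked planes lies in one block. These parts are glued to each other as in the model. In the domain of $\beta$ they cover all the balls $B(x_t,R)$.

Hence, for a suitable lift $f$, there is an isometry $\iota:\mathbb H^3\to\tilde N$ with $f\iota=\beta$ on all these parts. Crossing the wall $\iota(E_*)$, we similarly obtain an isometry $\iota'$ with $f\iota'=g\beta$ on them.

The isometries $\iota$ and $\iota'$ agree on $E_*$ and send its inner side to opposite sides of the wall. So they induce opposite orientations on $\tilde N$, whereas $g$ preserves the orientation of $S^3$. Lemma 7, applied to $f\iota$ and to $g^{-1}f\iota'$, shows that neither side of the limit set is simply connected. ∎

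Passing to a subgroup of index at most two makes both sides invariant.

## 4. Higher dimensions: the examples

We apply hyperbolization to a homology-sphere singularity, as Davis and Januszkiewicz do in [DJ, §5]. Their singular lines give boundaries that are not spheres. The new point, proved in §5, is that singular sets of dimension at least two do give spheres.

### 4.1 Construction

The punctured Poincaré homology sphere embeds smoothly in $S^4$ [Ze]. Thicken it to a compact acyclic 4-manifold $A\subset S^4$ with $\pi_1A\ne1$. Form the connected sum of two copies of the pair $(S^4,\partial A)$, with the sides interchanged. This gives a homology 3-sphere $K\subset S^4$ such that the fundamental group of each side has $\pi_1A$ as a free factor.

Realize $K$ as a subcomplex of a linear subdivision $J$ of $\partial\Delta^5$. After barycentric subdivision, $J$ is flag and $K$ is full. Let $a_1,\dots,a_p\in\mathbb R^5$ be the vertices of $J$, with $0$ interior to $\Delta^5$. For $L=J,K$ put
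$$P_L=\big\{x\in[-1,1]^p:\ \{i:|x_i|<1\}\text{ is empty or a simplex of }L\big\}.$$
All vertex links of this cube complex are $L$. Cubulate the torus $T^{n-4}$ as a product of 4-cycles. Then $Q=T^{n-4}\times P_J$ is a nonpositively curved PL $(n+1)$-manifold, and $Q'=T^{n-4}\times P_K$ is a locally convex subcomplex.

The cubulation of $Q$ is smooth. Indeed, $J$ underlies a complete simplicial fan. Taking real points in [PU, Theorem 2.2] identifies $P_J$ with the quotient of an open subset of $\mathbb R^p$ by the free proper action of $\{(e^{y_i}):\sum y_ia_i=0\}$. Each cube is immersed in this smooth quotient, because the vertices of a simplex of $J$ are linearly independent.

Strict hyperbolization [CD] gives a closed, piecewise hyperbolic, locally CAT(−1) PL manifold $M$ and a map $\tau:M\to Q$. The preimage of each open cube is a totally geodesic manifold with the same dimension and the same link as the cube. By Ontaneda's theorem [On], for a sufficiently large hyperbolizing piece $M$ also carries a Riemannian metric with curvature in $[-1-\delta,-1]$. The two metrics on $\tilde M$ are equivariantly quasi-isometric, so we may work with the piecewise hyperbolic one.

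Let $N$ be a component of $\tau^{-1}(Q')$ containing a point over a vertex, and let $H=\pi_1N$. The description of links gives the following.

- $N$ is a locally convex polyhedral homology $n$-manifold. So $H$ is a quasi-convex $PD_n$ group, $W=\tilde N$ is convex in $\tilde M$, and $\Lambda=\partial_\infty W$.
- $W$ is a PL manifold outside the preimage $S$ of $T^{n-4}\times\{\text{vertices}\}$.
- $S$ is a locally finite disjoint union of convex copies $\Pi$ of $\mathbb H^{n-4}$, each with a product neighbourhood $\Pi\times\operatorname{cone}(K)$.

We need the following result of [DJ, §3b], which holds for piecewise flat and piecewise hyperbolic metrics alike.

(3) *In a simply connected, nonpositively curved PL manifold, the endpoints of all extensions of a nondegenerate geodesic segment by a given length form a cell-like set.*

In particular, this set is nonempty and connected.

### 4.2 Proof of Theorem 4(i)

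By (1), applied in the Riemannian metric, $\Omega=S^n\setminus\Lambda$ has two components, both acyclic.

Send $x\in P_J\setminus P_K$ to the point of $J$ with barycentric coordinates proportional to $1-|x_i|$. Composing with $\tau$ and the projection to $P_J$ gives a map
$$\chi:M\setminus\tau^{-1}(Q')\to J\setminus K.$$
For small $\eta_0$ it induces a map, also written $\chi$, on $\{0<d(\cdot,W)\le\eta_0\}\subset\tilde M$.

A small normal link of $S$ in $\tilde M$ is a copy of $J$ that meets $W$ in $K$. On this copy of $J\setminus K$, the map $\chi$ preserves open simplices, so it is homotopic to the identity. Choose an essential loop in each component of this copy. Project both loops towards $W$ onto a level set $\Sigma_\eta=\{d(\cdot,W)=\eta\}$, with $\eta$ small. We get loops $\ell_\pm\subset\Sigma_\eta$ whose $\chi$-images are essential and lie in different components of $J\setminus K$.

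Nearest-point projection to the $\eta$-neighbourhood of $W$ extends to a proper map $\mu:\Omega\to\Sigma_\eta$. The fibre over $x$ consists of the ideal endpoints of all extensions of the shortest segment from $W$ to $x$. By (3), it is an inverse limit of nonempty continua, so it is nonempty and connected.

Since $\Omega$ is locally path connected, loops therefore lift approximately through $\mu$. Close approximate lifts of $\ell_\pm$ have essential images under $\chi\mu$, in different components. So both components of $\Omega$ contain essential loops. ∎

## 5. The limit set is a sphere

Assume $n\ge6$. Fix $o\in W\setminus S$ and write $|x|=d(o,x)$. Let $p_t$ be radial projection of $\overline W=W\cup\Lambda$ to the closed ball $\bar B(o,t)$. For compact $F\subset\overline W$, let $\operatorname{Cone}(F)$ be the compact set $\bigcup_{x\in F}[o,x]$.

The obstacle is that (3) fails for geodesics passing through $S$. We get around it by sliding the singular points of a disc outwards along $S$.

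### 5.1 Moving discs

The *singular values* of a map $u:D^2\to W$ are the points of $u(D^2)\cap S$. Call $u$ *good* if it has finitely many singular values and is locally Lipschitz on $u^{-1}(W\setminus S)$. We use three moves.

**Approximation.** *Every map $D^2\to W$ can be approximated by a good map whose boundary misses $S$.*

Since $K$ is connected, the 1-skeleton of a fine triangulation can be pushed off $S$. Refill each triangle near $S$ by coning to one point of $S$ in product coordinates. Then approximate in the PL manifold $W\setminus S$.

**General position.** *Let $F\subset W$ be closed and a countable union of Lipschitz images of cubes of dimension at most $n-3$. If no singular value of a good map lies in $F$, then an arbitrarily small perturbation gives a good map that misses $F$ and has the same singular values.*

The set $u^{-1}(F)$ is compact and maps into $W\setminus S$. Work successively in finitely many PL charts, translating $u$ by a small vector multiplied by a cutoff function. In each chart the bad vectors lie in countably many Lipschitz images of $(n-1)$-cubes, so they have measure zero.

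**Dragging.** *A singular value $z\in\Pi$ can be replaced by any $z'\in\Pi$. The map changes only near $u^{-1}(z)$, and the new part lies arbitrarily near $[z,z']$.*

In $\Pi\times\operatorname{cone}(K)$, keep the second coordinate of $u$. Move the first along geodesics towards $z'$, using a cutoff function equal to 1 on $u^{-1}(z)$.

We drag along *outward rays*: rays in $\Pi$ from $z$ that make an angle at least $\pi/2$ with $[z,o]$. Every line in $\Pi$ through $z$ contains one. Since $\dim\Pi\ge2$, there are infinitely many.

For $y$ on an outward ray, CAT(−1) comparison gives $\cosh|y|\ge\cosh|z|\cosh d(z,y)$. Hence
$$|y|\ge|z|\quad\text{and}\quad|y|\ge|z|+d(z,y)-2.\tag{4}$$
In particular, $[o,y]$ passes within a universal distance of $z$.

For $0<r<R$, let $\theta$ be the function with $\theta(0)=0$, $\theta(R)=r$ and $\theta(t)=t$ for $t\ge R+1$, linear in between. Put $\psi(x)=p_{\theta(|x|)}(x)$. This proper map moves points towards $o$ by at most $R-r$.

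**Lemma 9.** *Let $u:D^2\to\{|x|>r\}$ be good, with no singular value in $\bar B(o,R+1)$. Then there is $u':D^2\to\{|x|>R\}$ with $\psi u'$ arbitrarily close to $u$.*

*Proof.* Let $F=\{o\}\cup\operatorname{Cone}(S\cap\bar B(o,R+1))$. Since $\dim S=n-4$, general position lets us assume that $u$ misses $F$.

We claim that $\psi^{-1}(y)$ is cell-like for $y\notin F$. If $|y|\ge R+1$, it is a point. Otherwise it is the set of endpoints of extensions of $[o,y]$ to radius $\theta^{-1}(|y|)$. The added segments form a compact set, which misses $S$ because $y\notin F$.

Near this compact set, $W$ is locally isometric to hyperbolic cones on CAT(1) PL spheres, to which (3) applies. So for all small $s$, moving a distance $s$ towards $o$ is a cell-like map over a neighbourhood of the set. Under cell-like maps of ANRs, preimages of cell-like sets are cell-like. Finitely many such steps prove the claim.

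Maps of finite complexes lift approximately through proper cell-like maps of ANRs [Da, §16]. This gives $u'$, and $|\psi u'|>r$ forces $|u'|>R$. ∎

### 5.2 Local contractibility

Put $U(x,E)=B(x,E)\setminus\bar B(o,|x|)$.

**Lemma 10.** *For all $k$ and $E$ there is $E'$ such that, whenever $|x|>E'$, every map $S^k\to U(x,E)$ is null-homotopic in $U(x,E')$.*

*Proof.* By the local Hurewicz theorem [DV, §0.8], a sufficiently long composition of inclusions of polyhedra, each trivial on reduced homology and on $\pi_1$, is trivial on $\pi_k$. So it suffices to treat homology and $\pi_1$. Write $r=|x|$.

*Homology.* Let $B=\bar B(o,r)$, $V=B(x,E)$ and $V'=B(x,4E)$. Alexander duality in the contractible homology manifold $V$ gives
$$\tilde H_i(V\setminus B)\cong\check H^{n-i-1}(B,B\setminus V),$$
and similarly for $V'$. Under these isomorphisms, the map induced by $V\setminus B\subset V'\setminus B$ is the map induced by the inclusion $(B,B\setminus V')\to(B,B\setminus V)$. Moving points towards $o$ by distance up to $2E$ homotopes this map of pairs into $B\setminus V$. So the induced map is zero.

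*Fundamental group.* Fill a loop in $U(x,E)$ by a disc in $B(x,E)$, and approximate the disc by a good one. Drag its singular values a distance $E+3$ along outward rays. By (4), they now lie outside $\bar B(o,r+1)$, and the disc lies in $B(x,2E+4)\cap\{|y|>r-E\}$.

Lemma 9, with radii $r-E<r$, gives a disc $u'$ in $U(x,3E+5)$. Within that set, its boundary is radially homotopic to $\psi u'|_{\partial D^2}$, and hence to the original loop. ∎

Let $A_r=\{r<|x|\le r+1\}$.

**Lemma 11.** *For each $k$ there are $c$ and $r_0$ with the following property. Let $r\ge r_0$, and let $(P,P_0)$ be a compact polyhedral pair with $\dim P\le k$. Suppose $u:P\to A_r$ and $v:P_0\to\Lambda$ satisfy $u|_{P_0}=p_{r+1}v$. Then $v$ extends to $\hat u:P\to\Lambda$ with $d(p_r\hat u,u)\le c$.*

*Proof.* We construct maps $u_j:P\to A_{r+j}$ with
$$u_0=u,\qquad u_j|_{P_0}=p_{r+j+1}v,\qquad d(u_j,u_{j+1})\le c_1,$$
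where $c_1$ depends only on $k$.

Given $u_j$, triangulate the pair so finely that simplices have images of diameter at most 1 under $u_j$ and under $p_{r+j+2}v$. At a vertex $a\notin P_0$, define $u_{j+1}(a)$ by extending $[o,u_j(a)]$ to length $r+j+2$. This is possible because $W$ is a homology manifold. Extend over successive skeleta using Lemma 10, followed by the 1-Lipschitz map $p_{r+j+2}$. The resulting diameters are bounded in terms of $k$.

CAT(−1) comparison gives $d(p_tu_j,p_tu_{j+1})\le c_2e^{t-r-j}$ for $t\le r+j$. So the $u_j$ converge uniformly in $\overline W$ to a map $\hat u$. Summing the estimates with $t=r$ gives the bound. ∎

Give $\Lambda$ the visual metric based at $o$. If $v:S^k\to\Lambda$ has diameter at most $e^{-r}$, then $p_{r+1}v$ has uniformly bounded diameter. For large $r$, Lemma 10 fills it in $A_r$ by a disc of uniformly bounded diameter. Lemma 11 then fills $v$ by a disc of diameter $O(e^{-r})$.

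Thus $\Lambda$ is locally $k$-connected for all $k$. It is finite-dimensional, being the boundary of a hyperbolic group, so **$\Lambda$ is an ANR**.

### 5.3 Disjoint discs

**Lemma 12.** *Any two maps $f,g:D^2\to\Lambda$ can be approximated by maps with disjoint images.*

*Proof.* Fix a large $t$. Approximate $p_{t+1}f$ and $p_{t+1}g$ by good maps $u,v$ into $\{|x|>t\}$. From each singular value of each map choose an outward ray, with all ideal endpoints distinct. Let $\rho$ and $\sigma$ be the unions of the closed rays for $u$ and for $v$.

The compact set $\operatorname{Cone}(v(D^2)\cup\sigma)$ meets $\Lambda$ only in the endpoints of $\sigma$. So sufficiently distant tails $\rho'$ of $\rho$ miss it. Likewise, distant tails $\sigma'$ of $\sigma$ miss $\operatorname{Cone}(u(D^2)\cup\rho)$.

Drag the singular values to the initial points of these tails, staying close to the rays. For the new maps put $F=u(D^2)\cup\rho'$ and $F'=v(D^2)\cup\sigma'$. Then
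$$\rho'\cap\operatorname{Cone}(F')=\emptyset=\sigma'\cap\operatorname{Cone}(F).$$

Inside $W$, both cones are countable unions of Lipschitz images of cubes of dimension at most $3\le n-3$. By general position, perturb $u$ to miss $\operatorname{Cone}(F')$. Then perturb $v$ to miss the new $\operatorname{Cone}(F)$. Make each perturbation small enough to preserve the disjointness already obtained.

Now no geodesic from $o$ meets both $F$ and $F'$. By compactness, the same holds for some compact neighbourhoods $\mathcal N,\mathcal N'$ of these sets in $\overline W$. So the *shadows*
$$\{x\in\overline W:[o,x]\cap\mathcal N\ne\emptyset\},\qquad\{x\in\overline W:[o,x]\cap\mathcal N'\ne\emptyset\}$$
are disjoint compact sets.

Given $R>t$, drag the singular values along the tails until they lie beyond radius $R+1$. Apply Lemma 9 with radii $t<R$. This gives maps $u_R,v_R:D^2\to\{|x|>R\}$ with images in the two shadows.

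Apply Lemma 11 to $p_{R+1}u_R$ and $p_{R+1}v_R$, with $P_0=\emptyset$. We obtain $\hat u_R,\hat v_R:D^2\to\Lambda$. In a fixed metric on $\overline W$, their distances from $u_R$ and $v_R$ tend to zero as $R\to\infty$. The shadows do not depend on $R$, so $\hat u_R$ and $\hat v_R$ have disjoint images for large $R$.

Finally, (4) shows that $d(p_t\hat u_R,p_tf)$ and $d(p_t\hat v_R,p_tg)$ are bounded independently of $t$ and $R$. So the visual errors are $O(e^{-t})$. ∎

### 5.4 Proof of Theorem 4(ii)

Since $H$ is a hyperbolic $PD_n$ group, $\Lambda$ is a homology $(n-1)$-manifold with the homology of $S^{n-1}$ [Be, Theorem 2.8].

Quinn [Qu] assigns an integer index to each connected ANR homology manifold of dimension at least 5. The index is unchanged on passing to a connected open subset or multiplying by $\mathbb R$. It equals 1 exactly when the space is a cell-like image of a manifold. We compute it by a collar argument; compare [BLW].

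The space $\overline W$ is an ANR in which $\Lambda$ is a Z-set [Be], so its local homology vanishes at points of $\Lambda$. By Mayer–Vietoris,
$$W^+=\overline W\cup_\Lambda\big(\Lambda\times[0,1)\big)$$
is a connected ANR homology $n$-manifold. It has manifold points, so its index is 1. It contains $\Lambda\times(0,1)$ as an open subset, so $\Lambda$ also has index 1.

Edwards's theorem [Da, §24] says that a finite-dimensional cell-like image of a manifold of dimension at least 5 is a manifold if it has the disjoint discs property. By Lemma 12, $\Lambda$ is therefore a closed $(n-1)$-manifold. A hyperbolic group boundary that is a manifold of dimension at least 2 is a sphere [KB, Theorem 4.4]. Hence $\Lambda\cong S^{n-1}$. ∎
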